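\documentclass[11pt,reqno]{article}
\usepackage{amsmath, amssymb, amsthm, a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the density of Neumann--Poincar\'e spectra on thin ellipsoids and flat domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ando, Kang, Lee and Miyanishi showed that the spectra of the Neumann--Poincar\'e operators fill $[0,1/2]$ densely along any sequence of prolate spheroids whose aspect ratios tend to infinity, and fill $[-1/2,1/2]$ densely along flattening ellipsoids and plates. We derive these results from one short proposition. In the variational form of the problem, the domain enters only through its characteristic function, so dominated convergence replaces the domain by an infinite cylinder or slab, where variables separate. The proof also shows that the theorem on plates holds for the flattenings of every bounded Lipschitz domain.
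\end{abstract}

\noindent{\footnotesize {\bf AMS subject classifications}. 35J05 (primary), 35P05 (secondary)}

\noindent{\footnotesize {\bf Key words}. Neumann--Poincar\'e operator, Poincar\'e variational operator, spectrum, ellipsoids, thin domains}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with outward unit normal $\nu$. Its Neumann--Poincar\'e (NP) operator is
\begin{equation}\label{NP}
\K_{\p\Omega}[\varphi](X)=\frac1{4\pi}\,\mathrm{p.v.}\!\int_{\p\Omega}\frac{\la Y-X,\nu(Y)\ra}{|X-Y|^3}\,\varphi(Y)\,dS(Y),\qquad X\in\p\Omega .
\end{equation}
We write $\sigma(\K_{\p\Omega})$ for its spectrum on $H^{1/2}(\p\Omega)$ and $\sigma_p(\K_{\p\Omega})$ for the set of its eigenvalues. The spectrum lies in $[-1/2,1/2]$, and constants are eigenfunctions with eigenvalue $1/2$. On a smooth surface the operator is compact, so its eigenvalues can accumulate only at $0$.

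Whole intervals may nevertheless be filled when the domain degenerates. In the plane this happens for long rectangles and ellipses \cite{AKM}, for thin doubly connected domains \cite{CLS}, and for bowties whose wings approach each other \cite{BDTZ}. In space, Ando, Kang, Lee and Miyanishi \cite{AKLM} found that the interval depends on whether the domain resembles a needle or a plate. More recently, Choi \cite{Choi} determined the limit spectra of degenerating tori, and Goffeng, Helsing and Sundqvist \cite{GHS} gave lower bounds for the number of negative eigenvalues of flattened domains.

The aim of this paper is to give a short, common proof of the theorems of \cite{AKLM}, which we now state. For $R\ge1$, consider the prolate spheroid
\[
\Pi_R:=\{X\in\R^3: X_1^2+X_2^2+X_3^2/R^2<1\}.
\]

\begin{theorem}\label{thm:prolate}
For every sequence $R_j\ge 1$ with $R_j\to\infty$,
\[
\ol{\textstyle\bigcup_{j}\sigma(\K_{\p\Pi_{R_j}})}=[0,1/2].
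\]
\end{theorem}

If $R$ varies continuously, each positive value is attained.

\begin{theorem}\label{thm:prolate2}
For every $R_0\ge1$,
\[
\textstyle\bigcup_{R\ge R_0}\sigma_p(\K_{\p\Pi_R})=(0,1/2].
\]
\end{theorem}

In \cite{AKLM} this identity is written with $\sigma$. It is to be understood for eigenvalues, since $0$ belongs to the spectrum of each of these compact operators.

Next, fix $a_1,a_2>0$ and consider, for $R>0$, the oblate ellipsoid
\[
\Omega_R:=\Big\{X\in\R^3:\frac{X_1^2}{(a_1R)^2}+\frac{X_2^2}{(a_2R)^2}+X_3^2<1\Big\}.
\]

\begin{theorem}\label{thm:oblate}
For every sequence $R_j>0$ with $R_j\to\infty$,
\[
\ol{\textstyle\bigcup_{j}\sigma(\K_{\p\Omega_{R_j}})}=[-1/2,1/2].
\]
\end{theorem}

The last theorem is stated in \cite{AKLM} for domains bounded by two parallel faces $U\times\{\pm1\}$ and a lateral surface. No assumption on the shape turns out to be needed.

\begin{theorem}\label{thm:flat}
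Let $\Phi\subset\R^3$ be any bounded Lipschitz domain, and put $\Phi_R:=\{(RX_1,RX_2,X_3):X\in\Phi\}$. For every sequence $R_j>0$ with $R_j\to\infty$,
\[
\ol{\textstyle\bigcup_{j}\sigma(\K_{\p\Phi_{R_j}})}=[-1/2,1/2].
\]
\end{theorem}

In \cite{AKLM} the kernel in \eqref{NP} is compared with a convolution kernel, by separate estimates for each of the three families. We use instead an operator that acts on functions on all of $\R^3$ and involves the domain only through its characteristic function. The passage to the limit then takes one line and requires no information on normals, tips or rims. This operator is also self-adjoint in a norm independent of $R$, so an approximate eigenfunction yields nearby spectrum at once.

The tools come from earlier work. The operator is Poincar\'e's variational operator, whose link with the NP operator is due to Khavinson, Putinar and Shapiro \cite{KPS}. Its strong convergence was used to locate limit spectra by Bonnetier, Dapogny and Triki \cite{BDT}, and by these authors and Zhang \cite{BDTZ}. The latter paper is the closest to ours in method. Approximate eigenfunctions were built from explicit solutions of the transmission problem in \cite{BZ}. Test functions concentrated near one frequency are already used in \cite{AKM,AKLM}, and the modes of a slab and of a cylinder are classical in plasmonics \cite{Ritchie,AE}. Our contribution is to combine these ideas in Proposition \ref{prop:main}, and to treat general $\Phi$. The positivity of the eigenvalues on $\p\Pi_R$ is due to Ahner and Arenstorf \cite{AA}; see \cite{GHS} for a proof of nonnegativity by a Rellich identity. We include a short proof of positivity, and we use no result of \cite{AKLM}.

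Section \ref{sec:2} contains the common part of the argument. Theorems \ref{thm:prolate} and \ref{thm:prolate2} are deduced from it in Section \ref{sec:3}, Theorem \ref{thm:oblate} in Section \ref{sec:4}, and Theorem \ref{thm:flat} in Section \ref{sec:5}.

For a measurable set $E$ we put $s_E:=\frac12-\chi_E$, where $\chi_E$ is its characteristic function. The $L^2$-norm is denoted by $\|\cdot\|_2$, and $\widehat g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx$.

\section{Reduction to a cross section}\label{sec:2}

\subsection{The NP operator and the variational operator}

Let $\Hcal$ be the completion of $C_c^\infty(\R^3)$ in the norm $\|u\|:=\|\nabla u\|_2$, so that $H^1(\R^3)\subset\Hcal\subset L^6(\R^3)$. For a measurable set $E\subset\R^3$, the formula
\begin{equation}\label{T}
(T_Eu,v)_{\Hcal}=\int_{\R^3}s_E\,\nabla u\cdot\nabla\bar v,\qquad u,v\in\Hcal,
\end{equation}
defines a self-adjoint operator $T_E$ on $\Hcal$ of norm at most $1/2$.

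The next lemma is known (see \cite{KPS,BDT}), and we prove it for completeness. Let $\Dcal[\varphi](X)$ be the integral in \eqref{NP} for $X\notin\p\Omega$. We use the standard facts that $\K_{\p\Omega}$ is bounded on $H^{1/2}(\p\Omega)$ and that the exterior trace of $\Dcal[\varphi]$ is $(\K_{\p\Omega}-\frac12)[\varphi]$ \cite[Chapters 6 and 7]{McLean}.

\begin{lemma}\label{lem:T}
If $\Omega$ is a bounded Lipschitz domain, then
\[
\sigma(\K_{\p\Omega})\subset\sigma(T_\Omega)\subset\sigma(\K_{\p\Omega})\cup\{\pm1/2\}.
\]
In particular, $\sigma(\K_{\p\Omega})\subset[-1/2,1/2]$.
\end{lemma}

\begin{proof}
The trace map $\gamma:\Hcal\to H^{1/2}(\p\Omega)$ is bounded and onto. If $u\in C_c^\infty(\R^3)$, then $\Delta T_\Omega u=\nabla\cdot(s_\Omega\nabla u)$, so Green's formula gives, for $X\notin\p\Omega$,
\[
T_\Omega u(X)=\int_{\R^3}s_\Omega(Y)\nabla u(Y)\cdot\nabla_Y\frac{1}{4\pi|X-Y|}\,dY=s_\Omega(X)u(X)+\Dcal[\gamma u](X).
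\]
Taking the exterior trace, and then using density, we obtain for all $u\in\Hcal$
\[
T_\Omega u=s_\Omega u+\Dcal[\gamma u],\qquad \gamma T_\Omega u=\K_{\p\Omega}[\gamma u].
\]
Hence $\Ncal:=\ker\gamma$ is invariant under $T_\Omega$, and by self-adjointness so is $\Ncal^\perp$. On $\Ncal$ we have $T_\Omega u=s_\Omega u$, so $T_\Omega^2=1/4$ there. On $\Ncal^\perp$ the map $\gamma$ is an isomorphism, which makes $T_\Omega|_{\Ncal^\perp}$ similar to $\K_{\p\Omega}$.
\end{proof}

\subsection{Modes of the cross section and the limit spectrum}

Let $m=1$ or $2$, and write $X=(x,z)\in\R^m\times\R^{3-m}$. We call $\lambda$ a \emph{modal value} of a measurable set $D\subset\R^{3-m}$ if there are $k>0$ and a nonzero $f\in H^1(\R^{3-m})$ such that
\begin{equation}\label{mode}
\int_{\R^{3-m}}(s_D-\lambda)\big(\nabla f\cdot\nabla\bar h+k^2f\bar h\big)\,dz=0\qquad\text{for all }h\in H^1(\R^{3-m}).
\end{equation}
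Below, $D$ is a disk or a finite union of intervals, and $f\in H^1$ is a piecewise smooth solution of $\Delta f=k^2f$ off $\p D$. By integration by parts, \eqref{mode} then amounts to
\begin{equation}\label{trans}
(1-2\lambda)\,\p_\nu f|_++(1+2\lambda)\,\p_\nu f|_-=0\quad\text{on }\p D,
\end{equation}
where $+$ and $-$ indicate limits from outside and inside $D$.

\begin{prop}\label{prop:main}
Let $V_R\subset\R^3$ be bounded Lipschitz domains such that $\chi_{V_R}\to\chi_{\R^m\times D}$ almost everywhere as $R\to\infty$. If $\lambda\in(-1/2,1/2)$ is a modal value of $D$, then
\[
\lim_{R\to\infty}\dist\big(\lambda,\sigma(\K_{\p V_R})\big)=0 .
\]
\end{prop}

\begin{proof}
Put $E=\R^m\times D$, let $k$ and $f$ be as in \eqref{mode}, and fix $\epsilon>0$. Choose a nonzero Schwartz function $G$ on $\R^m$ such that $\big|k^2-|\xi|^2\big|\le\epsilon|\xi|^2$ on the support of $\widehat G$, and set
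\[
g:=\Delta G,\qquad u(x,z):=g(x)f(z).
\]
Then $0\ne u\in\Hcal$, and $\|\nabla(g+k^2G)\|_2\le\epsilon\|\nabla g\|_2$ by Plancherel's theorem. For $v\in C_c^\infty(\R^3)$, we apply \eqref{mode} with $h=v(x,\cdot)$ and then integrate by parts in $x$:
\begin{align*}
((T_E-\lambda)u,v)_{\Hcal}
&=\int_{\R^3}(s_D-\lambda)\big(f\,\nabla g\cdot\nabla_x\bar v+g\,\nabla f\cdot\nabla_z\bar v\big)\\
&=\int_{\R^3}(s_D-\lambda)f\,\big(\nabla g\cdot\nabla_x\bar v-k^2g\bar v\big)\\
&=\int_{\R^3}(s_D-\lambda)f\,\nabla(g+k^2G)\cdot\nabla_x\bar v .
\end{align*}
Since $|s_D-\lambda|\le1$, it follows that
\[
\|(T_E-\lambda)u\|\le\epsilon\|f\|_2\|\nabla g\|_2\le\epsilon\|u\|.
\]
The function $u$ does not depend on $R$. By \eqref{T} and dominated convergence,
\[
\|(T_{V_R}-T_E)u\|\le\|(\chi_{V_R}-\chi_E)\nabla u\|_2\to0 .
\]
Thus $\|(T_{V_R}-\lambda)u\|\le2\epsilon\|u\|$ for large $R$. Since $T_{V_R}$ is self-adjoint, this gives $\dist(\lambda,\sigma(T_{V_R}))\le2\epsilon$. As $\epsilon$ is arbitrary and $\lambda\ne\pm1/2$, Lemma \ref{lem:T} finishes the proof.
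\end{proof}

\section{Proof of Theorem \ref{thm:prolate} and Theorem \ref{thm:prolate2}}\label{sec:3}

\subsection{Positivity of the NP operator on prolate spheroids}

On a smooth surface the NP operator maps $L^2$ boundedly into $H^1$, being a pseudodifferential operator of order $-1$ (see \cite{MR}). It is therefore compact on both $L^2$ and $H^{1/2}$, with the same nonzero eigenvalues.

\begin{lemma}\label{lem:pos}
For $R\ge1$, the eigenvalues of $\K_{\p\Pi_R}$ form a sequence $\lambda_1(R)\ge\lambda_2(R)\ge\cdots>0$ tending to $0$, and each $\lambda_n(R)$ is continuous in $R$.
\end{lemma}

\begin{proof}
Let $A=\diag(1,1,R)$, and write $X=Ap$, $Y=Aq$ with $p,q$ on the unit sphere $S^2$. Then $\nu(Y)\,dS(Y)=RA^{-1}q\,dS(q)$ and $\la Y-X,A^{-1}q\ra=\frac12|p-q|^2$. So $\K_{\p\Pi_R}$ is similar to the operator
\[
L_R[\psi](p)=\frac{R}{8\pi}\int_{S^2}\frac{|p-q|^2}{|A(p-q)|^3}\,\psi(q)\,dS(q).
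\]
Its kernel is symmetric, and equals $|p-q|^{-1}$ times a smooth function of $R$ and $(p-q)/|p-q|$. Hence $L_R$ is compact and self-adjoint on $L^2(S^2)$, and it is norm continuous in $R$ by Schur's test. By the min--max principle, it remains to show that $\la L_R\psi,\psi\ra>0$ for $\psi\ne0$.

With $W=A(p-q)$ and $\beta=1-R^{-2}\in[0,1)$, we have
\[
\frac{|p-q|^2}{|A(p-q)|^3}=\frac1{|W|}-\frac{\beta W_3^2}{|W|^3}=\int_0^\infty \kappa_t(W)\,\frac{dt}{\sqrt{\pi t}},\qquad
\kappa_t(W):=(1-2\beta tW_3^2)e^{-t|W|^2}.
\]
The same integral with $|\kappa_t|$ is at most $2/|p-q|$, so Fubini's theorem applies. If $\mu$ is the image of the measure $\psi\,dS$ under $A$, we get
\[
\la L_R\psi,\psi\ra=\frac{R}{8\pi(2\pi)^3}\int_0^\infty\!\int_{\R^3}\widehat{\kappa_t}(\xi)\,|\widehat\mu(\xi)|^2\,d\xi\,\frac{dt}{\sqrt{\pi t}} .
\]
This is positive, because $\mu\ne0$ and
\[
\widehat{\kappa_t}(\xi)=(\pi/t)^{3/2}\Big(1-\beta+\frac{\beta\xi_3^2}{2t}\Big)e^{-|\xi|^2/4t}>0. \qedhere
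\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:prolate}}

Take $m=1$, $x=X_3$ and $z=(X_1,X_2)$. The spheroids $\Pi_R$ increase to $\R\times D$, where $D$ is the unit disk. With the modified Bessel functions $I_n$ and $K_n$, let
\[
f(z)=\frac{I_0(k|z|)}{I_0(k)}\quad\text{for }|z|\le1,\qquad f(z)=\frac{K_0(k|z|)}{K_0(k)}\quad\text{for }|z|\ge1 .
\]
Since $I_0'=I_1$ and $K_0'=-K_1$, condition \eqref{trans} reads
\[
\frac{1-2\lambda}{1+2\lambda}=\frac{I_1(k)K_0(k)}{I_0(k)K_1(k)} .
\]
The right side is continuous in $k>0$. It is asymptotic to $\frac12k^2\log(1/k)$ as $k\to0$, and it tends to $1$ as $k\to\infty$ \cite[\S\S10.25, 10.30]{NIST}. So it takes every value in $(0,1)$, and every $\lambda\in(0,1/2)$ is a modal value of $D$. By Proposition \ref{prop:main},
\begin{equation}\label{prolatelimit}
\lim_{R\to\infty}\dist\big(\lambda,\sigma(\K_{\p\Pi_R})\big)=0\qquad\text{for all }\lambda\in(0,1/2).
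\end{equation}
Thus the closure of $\bigcup_j\sigma(\K_{\p\Pi_{R_j}})$ contains $[0,1/2]$. The opposite inclusion follows from Lemmas \ref{lem:T} and \ref{lem:pos}. \qed

\subsection{Proof of Theorem \ref{thm:prolate2}}

All eigenvalues lie in $(0,1/2]$ by Lemmas \ref{lem:T} and \ref{lem:pos}, and $1/2$ is one of them. Given $\lambda\in(0,1/2)$, choose $n$ with $\lambda_n(R_0)<\lambda$. Applying \eqref{prolatelimit} to $n$ distinct points of $(\lambda,1/2)$, we see that $\lambda_n(R)>\lambda$ for large $R$. By continuity, $\lambda_n(R)=\lambda$ for some $R>R_0$. \qed

\section{Proof of Theorem \ref{thm:oblate}}\label{sec:4}

Take $m=2$, $x=(X_1,X_2)$ and $z=X_3$. The ellipsoids $\Omega_R$ increase to $\R^2\times D$ with $D=(-1,1)$. The function
\[
f(z)=e^{-k|z-1|}\pm e^{-k|z+1|}
\]
satisfies $f'(1+0)=-k(1\pm e^{-2k})$ and $f'(1-0)=k(1\mp e^{-2k})$. So \eqref{trans} holds at $z=1$, and by parity at $z=-1$, with
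\[
\lambda=\pm\tfrac12e^{-2k}.
\]
As $k$ ranges over $(0,\infty)$, these modal values cover $(-1/2,1/2)\setminus\{0\}$. By Proposition \ref{prop:main}, the closure of $\bigcup_j\sigma(\K_{\p\Omega_{R_j}})$ contains $[-1/2,1/2]$, and Lemma \ref{lem:T} gives the opposite inclusion. \qed

\section{Proof of Theorem \ref{thm:flat}}\label{sec:5}

The only new feature is that a vertical line may pass through $\Phi$ several times, so that the limit may consist of several slabs. We keep the coordinates of Section \ref{sec:4}.

\begin{lemma}\label{lem:layers}
Let $z_1<\dots<z_{2N}$, $N\ge1$, and $D=(z_1,z_2)\cup\dots\cup(z_{2N-1},z_{2N})$. Then every real $\lambda$ with $0<|\lambda|<1/2$ is a modal value of $D$.
\end{lemma}

\begin{proof}
Let $k>0$ and $f(z)=\sum_jc_je^{-k|z-z_j|}$ with $0\ne c\in\mathbb C^{2N}$. The outward normal at $z_i$ is $(-1)^i$, and $f'$ jumps by $-2kc_i$ there. So $f\ne0$, and \eqref{trans} becomes $M(k)c=\lambda c$, where
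\[
M(k)_{ij}=\tfrac12(-1)^i\sgn(i-j)\,e^{-k|z_i-z_j|},\qquad \sgn 0=0 .
\]
The eigenvalues of $M(k)$ are real, as we see by taking $h=f$ in \eqref{mode}. They are symmetric about $0$, because $M(k)^{T}=-JM(k)J$ with $J=\diag((-1)^i)$. Hence, if $r(k)$ is the spectral radius of $M(k)$, both $r(k)$ and $-r(k)$ are modal values of $D$.

Now $r$ is continuous on $[0,\infty)$ and tends to $0$ at infinity. Every column of $M(0)$ has sum $1/2$, so $r(0)\ge1/2$. Therefore $r(k)=|\lambda|$ for some $k>0$.
\end{proof}

For $x\in\R^2$, let $n(x)$ be the number of points $z$ with $(x,z)\in\p\Phi$. The area formula \cite[\S3.3]{EG}, applied in Lipschitz charts of $\p\Phi$, gives
\[
\int_{\R^2}n(x)\,dx=\int_{\p\Phi}|\nu_3|\,dS<\infty .
\]
So the projection of $\Phi$ to $\R^2$, which is open and nonempty, contains a point $x_0$ with $n(x_0)<\infty$. Up to finitely many points, the section $\{z:(x_0,z)\in\Phi\}$ is then a set $D$ as in Lemma \ref{lem:layers}. The translate $V_R:=\Phi_R-(Rx_0,0)$ has the same NP spectrum as $\Phi_R$, and
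\[
\chi_{V_R}(x,z)=\chi_\Phi(x_0+x/R,\,z)\to\chi_\Phi(x_0,z)\qquad\text{whenever }(x_0,z)\notin\p\Phi .
\]
Thus $\chi_{V_R}\to\chi_{\R^2\times D}$ almost everywhere. By Proposition \ref{prop:main} and Lemma \ref{lem:layers}, the closure of $\bigcup_j\sigma(\K_{\p\Phi_{R_j}})$ contains $[-1/2,1/2]$. Lemma \ref{lem:T} again gives the opposite inclusion. \qed

\end{document}
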